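# Beyond the pentagon: multi-cover skein relations in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pentagon relation for the skein dilogarithm describes one crossing between the boundaries of two different disks. We extend it to partition functions of any genus with any number of boundary components, placed on arbitrary links, and to self-crossings. The middle term of the pentagon becomes a product of elementary partition functions with integer multiplicities, finite in each degree. The proof goes through an integrality theorem of Labastida–Mariño–Ooguri–Vafa type for every thickened surface with boundary.

## 1. Introduction

### 1.1. Notation

Links are framed and oriented, and manifolds are oriented. Put
$$s=q^{1/2},\quad \{k\}=s^k-s^{-k},\quad z=\{1\},\quad \hbar=z^2,\quad \hbar_k=k\{k\}^2,\quad R=\mathbb Z[a^{\pm1},\hbar].$$
The HOMFLYPT relations say that $L_+-L_-=zL_0$, that a positive curl is a factor $a$, and that a split unknot is a factor $(a-a^{-1})/z$.

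Write $\langle L\rangle=z^{l}L$ for a link with $l$ components. Then a split unknot is a factor $a-a^{-1}$, and
$$\langle L_+\rangle-\langle L_-\rangle=\begin{cases}\langle L_0\rangle&\text{at a self-crossing,}\\ \hbar\langle L_0\rangle&\text{at a mixed crossing (between distinct components).}\end{cases}$$
Following Turaev [T2], let $\mathcal S(M)$ be the $R$-module with generators $\langle L\rangle$, for $L\subset M$, and these rescaled relations. Put
$$\mathrm{Sk}(M)=\mathcal S(M)\otimes_R\mathbb Q[a^{\pm1},\hbar,\hbar_1^{-1},\hbar_2^{-1},\dots].$$
The skein module of [H] is an extension of scalars of $\mathrm{Sk}(M)$. For a surface $\Sigma$, the module $\mathcal S(\Sigma)=\mathcal S(\Sigma\times I)$ is an algebra in which $L\cdot L'$ is $L$ placed above $L'$.

Let $t$ be a finite set of formal variables, and $\mathfrak m$ the ideal they generate. Define ring endomorphisms $\psi_k$ by
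$$\psi_k(t_i)=t_i^k,\qquad \psi_k(\hbar)=\{k\}^2,\qquad \psi_k(a)=(-1)^{k-1}a^k .$$
Let $P_k$ be the power sum in the skein of the annulus. For an $l$-component link $L$ and $c\in\mathfrak mR[[t]]$, let $\Psi_L(c)$ be $L$ decorated by
$$\exp\sum_{k\ge1}\frac{\psi_k(c)}{k}\,\{k\}^{l-2}\,\big((-1)^{k-1}P_k\big)^{\otimes l}.$$
For a knot $K$ and a variable $v$, the series $\Psi_K(v)$ is the skein dilogarithm $Q_K(v)$ of [H].

We call $\Psi_L(\pm a^j\hbar^gt^\nu)$ an *elementary partition function* of genus $g$ with boundary $L$. These are Nakamura's BPS partition functions $\Psi^{\pm(g,l)}$ [N], evaluated at $\pm a^jt^\nu$.

### 1.2. Previous results

Throughout, $T$ is the one-holed torus, and $x,y$ are its $(1,0)$ and $(0,1)$ curves. Hu [H] and Nakamura [N] independently proved the pentagon relation
$$Q_x(v)\,Q_y(w)=Q_y(w)\,Q_{x+y}(vw)\,Q_x(v).\tag{1}$$
Weaker versions are in [HSZ, SS], and its rank-one form is the multi-cover skein relation of [EKL].

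Scharitzer [S] extended (1) to linearly oriented $A_n$ quivers. Ekholm, Longhi, Park and Shende [ELPS] obtained skein-valued wall-crossing from curve counts, including a lift of the Kronecker quiver identity. In November 2026, Chauhan et al. [C+] wrote: "It is currently unknown how to extend the multicover skein relations to more general elementary partition functions."

For links in $S^3$, the LMOV integrality conjecture was proved by Liu and Peng [LP]. Its framed version was proved by Liu, Peng and Zhu [LPZ] in October 2026.

### 1.3. New results

Let $\Sigma$ be a compact surface, each of whose components has nonempty boundary. Let $\mathcal B$ be a set of links whose classes $\langle b\rangle$ form an $R$-basis of $\mathcal S(\Sigma)$. Proposition 4 gives such a set.

**Theorem 1 (the general pentagon).** *Let $L,L'$ be any links in $\Sigma\times I$, and let $c,c'\in R$. Totally order the triples $(m,n,b)$ with $m,n\geq1$ and $b\in\mathcal B$, for instance compatibly with the slope $m/n$. There are unique*
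$$\Omega_{m,n,b}\in\mathbb Z[a^{\pm1},z^2],$$
*finitely many nonzero for each $(m,n)$, such that*
$$\Psi_L(cv)\,\Psi_{L'}(c'w)=\Psi_{L'}(c'w)\ \prod^{\longrightarrow}_{m,n,b}\Psi_b\big(\Omega_{m,n,b}\,v^mw^n\big)\ \Psi_L(cv).$$

The content of the theorem is that the $\Omega$'s have no denominators. Each middle factor is therefore a finite union of elementary partition functions on parallel copies of $b$. Relation (1) is the case $(L,L',c,c')=(x,y,1,1)$. Removing a disk gives the existence of such a factorization on closed surfaces as well.

For the next two statements, let $C_m$ be the closure of $\sigma_{m-1}\cdots\sigma_1$ in the annulus. Map the ring $\Lambda=\mathbb Z[e_1,e_2,\dots]$ of symmetric functions to the skein of the annulus by $e_m\mapsto\langle C_m\rangle$. This is not the usual identification: the power sums become
$$p_k=(-1)^{k-1}\{k\}P_k \tag{2}$$
(see §2.2).

Let $\Lambda_L$ be the tensor product of one copy of $\Lambda$ for each component of $L$. Let $L[f]$ be $L$ decorated by $f\in\Lambda_L$; a component decorated by $1$ is deleted. Put $\psi_k(p_m)=p_{km}$ and $\mathrm{Exp}(f)=\exp\sum_k\psi_k(f)/k$. Then
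$$\Psi_L(c)=L[\mathrm{Exp}(c\,p_1^{\otimes l}/\hbar)].$$
So any finite union of elementary partition functions, however linked, has the form $L[\mathrm{Exp}(F/\hbar)]$ with $F\in\mathfrak m(R\otimes\Lambda_L)[[t]]$.

**Theorem 2 (multi-cover skein relation).** *Let $L_+$ and $L_-$ be links in any 3-manifold that differ by a crossing change in a ball. The crossing may be a self-crossing. Let $H$ be a regular neighbourhood of the union of $L_+$ and the ball, and let $F\in\mathfrak m(R\otimes\Lambda_{L_\pm})[[t]]$.*

*Then there are disjoint links $b_1,b_2,\ldots\subset H\setminus L_-$ and monomials $c_i=\pm a^{j_i}\hbar^{g_i}t^{\nu_i}$ with $g_i\ge0$, finitely many of each degree in $t$, such that*
$$L_+[\mathrm{Exp}(F/\hbar)]=L_-[\mathrm{Exp}(F/\hbar)]\cup\Psi_{b_1}(c_1)\cup\Psi_{b_2}(c_2)\cup\cdots .$$
*The identity holds in $\mathrm{Sk}(H)[[t]]$, so it does not depend on how $H$ is embedded.*

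This extends the multi-cover skein relation to all elementary partition functions.

Give the interior of $\Sigma$ a complete hyperbolic metric without cusps. Lift each unoriented primitive closed geodesic to a blackboard-framed knot in $\Sigma\times I$, using disjoint horizontal layers for different geodesics. Replace each knot by two parallel copies with opposite orientations, and call the resulting countable link $\Gamma$. Each element of $\Lambda_\Gamma$ involves only finitely many components.

**Theorem 3 (integrality).** *For every link $L\subset\Sigma\times I$ and every $F\in\mathfrak m(R\otimes\Lambda_L)[[t]]$ there is a unique $G\in\mathfrak m(R\otimes\Lambda_\Gamma)[[t]]$ with*
$$L[\mathrm{Exp}(F/\hbar)]=\Gamma[\mathrm{Exp}(G/\hbar)].$$

When $\Sigma$ is a disk, $\Gamma$ is empty. If also $F=\sum_{i,j}t_{ij}p_1^{(i)}$, where $i$ indexes the components of $L$, then Theorem 3 is the framed LMOV theorem of [LPZ], up to sign conventions. That case is not new, and we do not use it.

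We do use (1). Our multiplicities are computed by a recursion that is finite in each degree. We give no general closed formula for them, but §6 computes an infinite family.

**Sources of the method.**

- Cancelling poles at roots of unity is the strategy of [LP].
- For prime $d$ and links in $S^3$, congruences of the kind proved in §3 were conjectured in [CLPZ]. We claim no priority in that case. They are related to the threading map of Bonahon and Wong [BW].
- The rank-one model for Theorem 1 is the group of admissible series of Kontsevich and Soibelman [KS].
- Section 5 uses a formal version of Moser's deformation trick.

## 2. Preliminaries

### 2.1. A basis of cabled geodesics

Freeness of skein modules of handlebodies is due to Przytycki [P]. We need a particular basis, without inverting $z$, so we give a proof. The spanning argument adapts the curve shortening of [HS, dGS].

**Proposition 4.** *The map $R\otimes\Lambda_\Gamma\to\mathcal S(\Sigma)$, $f\mapsto\Gamma[f]$, is an isomorphism of $R$-modules.*

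*Proof.* Both sides turn disjoint unions into tensor products, so assume that $\Sigma$ is connected.

*Spanning for the annulus* [T1]. Modulo diagrams with fewer crossings, we may stack the components of a diagram and make each one descending, or ascending, from an outermost point. For one of these two choices, a component is, up to framing, an unknot, some $C_m$, or the reverse of some $C_m$. By induction, monomials in the $\langle C_m\rangle$ and their reverses span over $R$.

*Spanning in general.* Let $\mathcal I$ be the image. Suppose some diagram is not in $\mathcal I$, and let $n$ be the least crossing number of such a diagram. Switching a crossing changes an $n$-crossing diagram by an element of $\mathcal I$. Call a generic multicurve with $n$ crossings *bad* if one, and hence each, of its diagrams lies outside $\mathcal I$.

Take a bad multicurve and a generic embedded round disk. Replace the arcs in the disk by geodesic chords, delete the closed components inside it, and perturb slightly. This does not increase the number of crossings. A diagram that is descending in the disk is an $R$-multiple of a diagram of the new multicurve. So the new multicurve is bad too.

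Fix a compact convex subsurface whose interior contains a bad multicurve. Straightening does not leave this interior. Fix $r>0$ smaller than the injectivity radius there. Among the bad multicurves in this interior, choose a sequence whose lengths tend to the infimum. Straightening removes components of length less than $r$, so we may assume there are none.

By Arzelà–Ascoli, a subsequence converges uniformly in constant-speed parametrization. Every subarc of length $r/2$ has endpoints at distance $r/2-o(1)$, since otherwise straightening would shorten the multicurve by a definite amount. Hence the limit is a union of closed geodesics.

A multicurve close enough to this limit lifts to thin horizontal annuli around the knots used to define $\Gamma$. One of its diagrams is therefore a satellite of those knots. By the annulus case it lies in $\mathcal I$, a contradiction.

*Independence.* The monomials in the $e_m$ map to classes of links, one for each finite multiset of nontrivial conjugacy classes of the free group $\pi=\pi_1\Sigma$. Suppose $\sum_i r_i\langle L_i\rangle=0$ is a relation among them with nonzero coefficients. Put $s=e^\epsilon$ and $a=s^N$. For large $N$ the coefficients $r_iz^{|L_i|}$ remain nonzero in $\mathbb C[[\epsilon]]$.

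Identify $\Sigma\times I$ with a thickened planar disk with $g$ holes, and draw disjoint cuts from the holes to the outer boundary. Given $u_1,\dots,u_g\in U_\epsilon(\mathfrak{gl}_N)$, evaluate a diagram by the Reshetikhin–Turaev functor for the vector representation, inserting the action of $u_j$ on the strands that cross the $j$-th cut. Tangles act by module maps, so they slide across the cuts. We obtain linear functionals on the skein module.

At $\epsilon=0$, the values of these functionals on $L$ give all derivatives, at the trivial representation, of the function
$$\rho\mapsto\prod_{K\subset L}\operatorname{tr}\rho(K)\quad\text{on }\mathrm{Hom}(\pi,GL_N).$$
Divide the relation by the lowest power of $\epsilon$ in its coefficients and put $\epsilon=0$. We get a nonzero polynomial in $\operatorname{tr}\rho(w_1),\dots,\operatorname{tr}\rho(w_k)$ that vanishes identically. Here the $w_i$ are distinct nontrivial conjugacy classes. Both they and a bound $D$ on the degree are independent of $N$.

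Free groups are conjugacy separable, so $1,w_1,\dots,w_k$ are pairwise non-conjugate in some finite quotient. Thus there are representations $\rho_1,\dots,\rho_k$ for which the matrix $(\operatorname{tr}\rho_j(w_i)-\dim\rho_j)$ is invertible. For large $N$, pad the sums $\bigoplus_j\rho_j^{\oplus m_j}$, with $0\le m_j\le D$, to dimension $N$ by trivial summands. Their trace vectors form an affine grid on which no nonzero polynomial of degree at most $D$ vanishes. This is a contradiction. ∎

From now on, a *handlebody* is a finite disjoint union of connected handlebodies. It has the form $\Sigma\times I$, so its module $\mathcal S$ is free.

### 2.2. Quoted formulas

Besides (1), we use the following four facts.

**(Q1)** [M1, M2]. In the annulus,
$$1+\sum_m\langle C_m\rangle u^m=\exp\sum_k\{k\}P_ku^k/k.$$
This gives (2). The mirror map, which switches all crossings and inverts $a$ and $s$, fixes $P_k$. On the zero-framed unknot, $P_k$ equals $(a^k-a^{-k})/\{k\}$.

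**(Q2)** ([M1]; [MS, Remark 4.3]). In $T$, the commutator of $x$ decorated by $P_k$ with $y$ is $\{k\}$ times the simple curve $kx+y$.

**(Q3)** [M1, M2]. A meridian decorated by $P_d$ and positively linking $n$ parallel strands equals
$$\frac{a^d-a^{-d}}{\{d\}}+a^d\{d\}\sum_{i=1}^nX_i^d$$
in the Hecke algebra, where the $X_i$ are the Murphy braids. The central element $\sum_iX_i^d$ acts on the simple module $\lambda\vdash n$ by $\sum_{\square\in\lambda}q^{d\,c(\square)}$, where $c(\square)$ is the content.

**(Q4)** (The Rosso–Jones formula; [MM], also [HSZ, §2.2]). Let $C_m^+$ be $C_m$ with one positive curl added. Decorated by $P_d$, it equals
$$a^d\sum_{i+j=dm-1}(-1)^js^{d(i-j)}\,W_{(i+1,1^j)},$$
where $W_\lambda$ is the Schur function in the power sums $P_k$.

We will repeatedly use the *local model of a mixed crossing*. A regular neighbourhood of the crossing ball and the two components can be identified with $T\times I$, respecting framings, so that $L_+,L_-,L_0$ become $x\cdot y$, $y\cdot x$ and $x+y$.

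## 3. Congruences at roots of unity

Let $H$ be a handlebody and let $d\ge1$. Let $\mathcal O_d\subset\mathbb Q(s)[a^{\pm1}]$ consist of the elements with no pole where $q$ is a primitive $d$-th root of unity.

A skein element is *$d$-regular* if it is an $\mathcal O_d$-combination of classes $\langle L\rangle$. Equivalently, its coordinates in a basis of $\mathcal S(H)$ lie in $\mathcal O_d$. Embeddings and products preserve $d$-regularity. We write $A\equiv B\pmod{\hbar_d^j}$ if $(A-B)/\hbar_d^j$ is $d$-regular. Put
$$L^{(d)}=L[p_d\otimes\cdots\otimes p_d]\in\mathcal S(H).$$

**Lemma 5.** *Let $L,L'\subset H$ be disjoint links. Passing $L'$ through $L$ changes $L^{(k)}\cup\langle L'\rangle$ by an element of $\{k\}^2\mathcal S(H)$. In particular, in a skein algebra, $\operatorname{ad}(L^{(k)}/\hbar_k)$ preserves $d$-regularity for all $k$ and $d$.*

*Proof.* By (Q2),
$$[x^{(k)},\langle y\rangle]=(-1)^{k-1}\{k\}^2\langle kx+y\rangle. \tag{3}$$
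Apply this at each passage, using the local model. ∎

**Theorem 6.** *The following hold for links in $H$.*

(a) *At a mixed crossing, $L_+^{(d)}-L_-^{(d)}\equiv\hbar_dL_0^{(d)}\pmod{\hbar_d^2}$.*

(b) *A split unknot multiplies $L^{(d)}$ by $\psi_d(a-a^{-1})$. Modulo $\hbar_d$, a positive curl multiplies $L^{(d)}$ by $\psi_d(a)$. In the annulus, $C_m^{(d)}\equiv\psi_d(e_m)\pmod{\hbar_d}$.*

(c) *At a self-crossing, $L_+^{(d)}-L_-^{(d)}\equiv L_0^{(d)}\pmod{\hbar_d}$.*

*Proof of (a).* We work in the local model. Put
$$X=\sum_k v^kx^{(k)}/\hbar_k,\qquad Y=\sum_kw^ky^{(k)}/\hbar_k.$$
Relation (1) says that
$$\log(e^{-Y}e^Xe^Ye^{-X})=\sum_k(vw)^k(x+y)^{(k)}/\hbar_k .$$
By the Baker–Campbell–Hausdorff formula, the left side is $[X,Y]$ plus a rational combination of longer brackets.

Compare the coefficients of $v^dw^d$. A bracket of three or more letters $x^{(k)}/\hbar_k$, $y^{(k)}/\hbar_k$ of total degree $(d,d)$ contains a letter with $k<d$. That letter is $d$-regular. By the Jacobi identity, the bracket is a sum of iterated adjoint actions of letters on it. It is therefore $d$-regular by Lemma 5. Hence
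$$[x^{(d)},y^{(d)}]/\hbar_d^2-(x+y)^{(d)}/\hbar_d$$
is $d$-regular, as required.

*Proof of (b).* The value of the unknot follows from (Q1).

By the Cauchy identity, the coefficient of $u^n$ in $\exp\sum_k(\xi^k-\xi^{-k})P_ku^k/k$ is
$$(\xi-\xi^{-1})\sum_{i+j=n-1}(-1)^j\xi^{i-j}W_{(i+1,1^j)}.$$
Taking $\xi=s^d$ and using (2), we can rewrite (Q4) as
$$(C_m^+)^{(d)}=\psi_d(a)\,[u^{dm}]\exp\sum_k(-1)^{k-1}\frac{\{dk\}}{\{k\}}\frac{p_ku^k}{k}.$$

If $d\nmid k$, then $\{dk\}/\{k\}\in\{d\}\mathcal O_d$. A monomial of degree $dm$ that contains one such $p_k$ contains at least two. It therefore contributes $0$ modulo $\hbar_d$.

If $k=dj$, then $\{dk\}/\{k\}=\sum_{i=0}^{d-1}s^{k(d-1-2i)}$. This is a Laurent polynomial in $s^d$ that is invariant under inversion, so its derivative vanishes at $s^d=\pm1$. When $q$ has order $d$, we have $s^{d(d-1)}=(-1)^{d-1}$. Thus $\{dk\}/\{k\}\equiv d(-1)^{j(d-1)}\pmod{\hbar_d}$.

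Consequently, modulo $\hbar_d$,
$$(C_m^+)^{(d)}\equiv\psi_d(a)\,[u^{dm}]\exp\sum_j(-1)^{j-1}\frac{p_{dj}u^{dj}}{j}=\psi_d(a)\psi_d(e_m).$$
The case $m=1$ is the curl relation. Removing the curl gives the formula for $C_m^{(d)}$.

*Proof of (c).* Congruences are modulo $\hbar_d$ unless stated otherwise. Let $A_j$ be the closure of the 2-braid $\sigma^j$ in the annulus.

*Step 1: the annulus.* By (b), $A_1^{(d)}\equiv(p_d^2-p_{2d})/2$. The mirror map sends $p_k$ to $-p_k$, so $-A_{-1}^{(d)}\equiv(p_d^2+p_{2d})/2$. Since $A_0^{(d)}=p_d^2$,
$$A_1^{(d)}-A_{-1}^{(d)}-A_0^{(d)}\equiv0. \tag{4}$$

*Step 2: a universal self-crossing.* Draw $A_j$ along $x\subset T$, with its crossings away from $y$. It meets $y$ twice. Let $E_j$ be the result of smoothing both intersections. Thus $E_j$ is the curve $2x+y$ with $\sigma^j$ inserted in its two strands along $x$. Put
$$D_j=E_{j+1}^{(d)}-E_{j-1}^{(d)}-E_j^{(d)}.$$

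The links $E_0,E_{-2},E_{-1}$ are obtained by inserting $\sigma^\varepsilon\sigma^{-1}$ with $\varepsilon=1,-1,0$. They are the three resolutions of a singular knot with one double point. Regard this singular knot as a topological graph, and absorb the crossing $\sigma^{-1}$ into the vertex. The graph becomes the union of the curves $x$ and $x+y$, meeting once, which is a spine of $T$. So $T\times I$ is a regular neighbourhood of the singular knot.

A regular neighbourhood of any framed singular knot with one double point consists of the crossing ball and two framed tubes. Any two such neighbourhoods are homeomorphic, respecting orientation and the three resolutions. It therefore suffices to prove $D_{-1}\equiv0$ in $T\times I$.

*Step 3: commuting with $y$.* Suppose we smooth only one intersection of $A_j$ with $y$, and make the other a crossing of sign $\pm$. That crossing lies between the two strands arriving along $x$, or between the two strands leaving along $x$. It slides along $x$ to join $\sigma^j$, so the resulting link is $E_{j\pm1}$.

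Now switch the two positive crossings between $A_j$ and $y$ in $A_j\cdot y$, one at a time. By (a),
$$[A_j^{(d)},y^{(d)}]\equiv\hbar_d\big(E_{j+1}^{(d)}+E_{j-1}^{(d)}\big)\pmod{\hbar_d^2}.$$
By Lemma 5, the commutator of the left side of (4) with $y^{(d)}$ vanishes modulo $\hbar_d^2$. Hence
$$D_1+D_{-1}\equiv0. \tag{5}$$

*Step 4: a meridian.* Take a properly embedded disk in $T\times I$ that meets $x$ once and misses $y$. Let $\mu$ be its zero-framed boundary, oriented to link $x$ positively. Define a linear operator by
$$\Theta\xi=\frac{\mu^{(d)}\cup\xi-\psi_d(a-a^{-1})\,\xi}{\psi_d(a)\,\hbar_d}.$$
Pulling $\mu$ off a link and applying Lemma 5 shows that $\Theta$ preserves $d$-regularity.

Two crossing changes pull $\mu$ off $E_j$. The two smoothings are $E_{j+2}$ and $E_j$, each with one positive curl; they correspond to the Murphy braids $\sigma^2$ and $1$. By (a) and (b),
$$\Theta E_j^{(d)}\equiv E_{j+2}^{(d)}+E_j^{(d)}.$$
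So (5) says that $\Theta D_{-1}\equiv0$.

On the other hand, $D_{-1}$ is a combination of links that cross the disk in $2d$ coherently oriented strands. By (Q3), $\Theta$ acts on such links by inserting $\frac1d\sum_{i=1}^{2d}X_i^d$. The generic Hecke algebra is semisimple, so $\chi(\Theta)D_{-1}=0$, where
$$\chi(u)=\prod_{\lambda\vdash2d}\Big(u-\frac1d\sum_{\square\in\lambda}q^{d\,c(\square)}\Big)\in\mathcal O_d[u].$$
Every root equals $2$ when $q^d=1$, so $\chi(0)$ is a unit of $\mathcal O_d$. Hence $D_{-1}\in\mathcal O_d[\Theta]\,\Theta D_{-1}$, and therefore $D_{-1}\equiv0$. ∎

A subscript $\mathbb Q$ will mean tensoring with $\mathbb Q$. For a 3-manifold $M$, let $\mathcal F(M)$ be the free $R_{\mathbb Q}$-module on the isotopy classes of links in $M$. For $W=\sum c_iL_i\in\mathcal F(M)$, put
$$\overline W=\sum c_i\langle L_i\rangle,\qquad W^{(d)}=\sum\psi_d(c_i)L_i^{(d)}.$$
We use the same notation for power series in $t$, with $\psi_d$ acting on $t$ too.

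**Corollary 7.** *Let $W\in\mathcal F(H)$.*

(a) *If $\overline W\in\hbar\,\mathcal S_{\mathbb Q}(H)$, then $W^{(d)}\equiv0\pmod{\hbar_d}$.*

(b) *If $\overline W=L[f]$ with $f\in R_{\mathbb Q}\otimes\Lambda_L$, then $W^{(d)}\equiv L[\psi_df]\pmod{\hbar_d}$.*

*Proof.* (a) Such a $W$ is a combination of defining relations and multiples of $\hbar$. Apply Theorem 6 and $\psi_d(\hbar)=\hbar_d/d$.

(b) By (a), we may use any representative $W$. Expand $f$ in monomials in the $e_m$. Represent each monomial by concentric copies of the corresponding $C_m$, and apply Theorem 6(b). ∎

## 4. A Lie algebra of logarithms

For $F\in\mathfrak m(R_{\mathbb Q}\otimes\Lambda_L)[[t]]$ and $V\in\mathfrak m\mathcal F(M)[[t]]$, put
$$\ell(F)=\sum_{k\ge1}\frac{\psi_k(F)}{\hbar_k},\qquad \ell(V)=\sum_{k\ge1}\frac{V^{(k)}}{\hbar_k}.$$
Both maps are $\mathbb Q$-linear, and $\mathrm{Exp}(F/\hbar)=e^{\ell(F)}$. For any 3-manifold $M$ and $n\ge1$, let
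$$\mathfrak a_n(M)=\ell\big(\mathfrak m^n\mathcal F(M)[[t]]\big)\subset\mathrm{Sk}(M)[[t]].$$
Embeddings preserve these spaces. A sum $\sum_{k\ge n}Y_k$ with $Y_k\in\mathfrak a_k$ lies in $\mathfrak a_n$.

For a handlebody $H$, call $Y\in\mathfrak m\,\mathrm{Sk}(H)[[t]]$ *coherent* if there is a single $W\in\mathfrak m\mathcal F(H)[[t]]$ such that, for every $d\ge1$, all coefficients of $Y-W^{(d)}/\hbar_d$ are $d$-regular. We call $W$ a *witness*. Coherent series form a $\mathbb Q$-vector space. Below, "order" and "degree" refer to $t$.

**Proposition 8.**

(a) *Every series $L[\ell(F)]$ with $L\subset H$ is coherent.*

(b) *The space $\mathfrak a_n(H)$ consists exactly of the coherent series of order at least $n$.*

(c) *If $H=\Sigma\times I$, then $[\mathfrak a_m(H),\mathfrak a_n(H)]\subset\mathfrak a_{m+n}(H)$.*

*Proof.* (a) If $d\nmid k$, then $1/\hbar_k\in\mathcal O_d$. The ratio $\{dm\}^2/\{d\}^2$ is a polynomial in $\{d\}^2$ with constant term $m^2$, so
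$$\frac1{\hbar_{dm}}-\frac1{m^3\hbar_d}\in\mathcal O_d.$$
Put $F^*=\sum_mm^{-3}\psi_m(F)$. It follows that $\ell(F)-\psi_d(F^*)/\hbar_d$ is $d$-regular. By Corollary 7(b), any $W$ with $\overline W=L[F^*]$ is a witness. We can choose $W$ of order at least that of $F$.

(b) An element of $\mathfrak a_n(H)$ is a convergent sum of series $\ell(cL)=L[\ell(c\,p_1^{\otimes l})]$. The sum of their witnesses converges too, so the element is coherent.

Conversely, let $Y$ be coherent of order at least $n$, with witness $W$. The condition for $d=1$ shows that the terms of $\overline W$ of degree less than $n$ are divisible by $\hbar$. By Corollary 7(a), we may delete the corresponding terms of $W$.

Then $W^{(d)}$ has order at least $2n$ for $d\ge2$. So the degree-$n$ part $Y_n$ is $d$-regular for $d\geq2$, while $\hbar Y_n$ is $1$-regular. The coordinates of $Y_n$ can have poles only at roots of unity. Hence $\hbar Y_n=\overline{V_n}$ for some homogeneous $V_n\in\mathcal F(H)[t]$ of degree $n$.

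Now $Y-\ell(V_n)$ is coherent of order at least $n+1$. Iterating gives $Y\in\mathfrak a_n(H)$.

(c) For each pair of links, fix a sequence of mixed crossing changes from $L\cdot L'$ to $L'\cdot L$. Let $\{L,L'\}\in\mathcal F(H)$ be the signed sum of the corresponding smoothings, and extend bilinearly. By Theorem 6(a),
$$[W^{(d)},W'^{(d)}]\equiv\hbar_d\{W,W'\}^{(d)}\pmod{\hbar_d^2}.$$
Let $Y,Y'$ have witnesses $W,W'$. By Lemma 5, $[Y,Y']-[W^{(d)},W'^{(d)}]/\hbar_d^2$ is $d$-regular. So $\{W,W'\}$ is a witness for $[Y,Y']$. Apply (b). ∎

## 5. Proof of Theorem 3

**Lemma 9.** *Let $J$ be a link in a handlebody $H$, and let $F,F'\in\mathfrak m(R_{\mathbb Q}\otimes\Lambda_J)[[t]]$. If $J[e^{\ell(F)}\ell(F')]$ has order at least $n$, then its degree-$n$ part lies in $\hbar^{-1}\mathcal S_{\mathbb Q}(H)[t]$.*

*Proof.* Let $N$ be the exterior of $J$ in $H$. For $Y\in\mathrm{Sk}(N)[[t]]$, write $Z\cup Y$ for its union with $Z=J[e^{\ell(F)}]$.

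The series in the statement is $Z\cup J'[\ell(F')]$, where $J'\subset N$ is a parallel copy of $J$. Proposition 8, applied to a tubular neighbourhood of $J'$, gives $J'[\ell(F')]\in\mathfrak a_1(N)$.

*Claim.* If $V\in\mathcal F(N)[t]$ is homogeneous of degree $m\geq1$ and maps to zero in $\mathcal S_{\mathbb Q}(H)[t]$, then
$$Z\cup\ell(V)\in Z\cup\mathfrak a_{m+1}(N).$$

By general position, $V$ is a sum of terms $cV_0$, where $c\in R_{\mathbb Q}[t]$ is homogeneous of degree $m$ and $V_0$ has one of two forms.

*(i) $V_0$ is a defining relation of $\mathcal S(N)$.* The relation already holds in a handlebody $H'\subset N$, namely a neighbourhood of its links and its ball. There $\ell(cV_0)$ is coherent, and its degree-$m$ part vanishes. By Proposition 8(b), it lies in $\mathfrak a_{m+1}(H')$.

*(ii) $V_0=L'-L''$, where one passage through $J$ turns $L'$ into $L''$.* Use the local model. A neighbourhood of $J\cup L'$ and the crossing ball is $S\times I$, where $S$ is the disjoint union of $T$ and some annuli. In it, $J$ is an embedded multicurve at middle height. The links $L'$ and $L''$ are copies of a second embedded multicurve $K$, placed above and below $J$ respectively.

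Put $f=J[\ell(F)]\in\mathfrak a_1(S\times I)$ and $Y=\ell(cK)\in\mathfrak a_m(S\times I)$. Since $J$ is embedded in $S$, we have $Z=e^f$ in the skein algebra of $S$. So
$$Z\cup\ell(cV_0)=Ye^f-e^fY=e^f\big(e^{-\operatorname{ad}f}Y-Y\big).$$
By Proposition 8(c), the last factor lies in $\mathfrak a_{m+1}$ of the layer below $J$. That layer is contained in $N$. This proves the claim.

Now suppose our series equals $Z\cup\ell(V)$, where $V$ has order at least $m$. Its degree-$m$ part is $\overline{V_m}/\hbar$, computed in $H$. If $m<n$, this vanishes, so $\overline{V_m}=0$ because $\mathcal S(H)$ is free. By the claim, we can then replace $V$ by a series of order at least $m+1$. We start with $m=1$ and stop at $m=n$. ∎

*Proof of Theorem 3.* Uniqueness follows from Proposition 4 and the injectivity of Exp.

*Existence with rational coefficients.* Place $L$ below $\Gamma$. Let $\tau$ be a variable fixed by all the $\psi_k$. We construct $G(\tau)=\sum_{n\geq1}G_n(\tau)$ so that
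$$Z(\tau)=(L\cup\Gamma)\big[\exp\ell\big((1-\tau)F+G(\tau)\big)\big]$$
does not depend on $\tau$. Here $G_n\in(R_{\mathbb Q}\otimes\Lambda_\Gamma)[\tau,t]$ is homogeneous of degree $n$ in $t$, and $G_n(0)=0$.

Suppose that $G=G_1+\dots+G_{n-1}$ makes $\partial_\tau Z$ vanish in degrees less than $n$. Only finitely many components of $\Gamma$ are involved, and
$$\partial_\tau Z=(L\cup\Gamma)\big[e^{\ell((1-\tau)F+G)}\,\ell(\partial_\tau G-F)\big].$$
The degree-$n$ part is a polynomial in $\tau$, and Lemma 9 applies at every rational $\tau$. By Proposition 4, this part therefore equals $\Gamma[E(\tau)]/\hbar$ for some $E\in(R_{\mathbb Q}\otimes\Lambda_\Gamma)[\tau,t]$.

Adding $G_n$ to $G$ changes $Z$ by $\Gamma[G_n]/\hbar$ modulo $\mathfrak m^{n+1}$. So $G_n=-\int_0^\tau E$ completes the induction. The equality $Z(0)=Z(1)$ is the required identity, with $G=G(1)$ having coefficients in $R_{\mathbb Q}\otimes\Lambda_\Gamma$.

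*Integrality.* Let $A=\mathbb Z[a^{\pm1}]((q))$. It is a $\lambda$-ring with line elements $q$ and $-a$, and its Adams operations extend our $\psi_k$. The element $\hbar=q^{-1}(1-q)^2$ is a unit of $A$.

For any torsion-free $\lambda$-ring $A'$, the map Exp is a bijection from $\mathfrak mA'[[t]]$ to $1+\mathfrak mA'[[t]]$. Hence $\mathrm{Exp}(F/\hbar)$ has coefficients in $A\otimes\Lambda_L$. By Proposition 4, $\mathrm{Exp}(G/\hbar)$ then has coefficients in $A\otimes\Lambda_\Gamma$, and so does $G$.

Finally, $R_{\mathbb Q}\cap A=R$, because the lowest term of $\hbar^g$ is $q^{-g}$, with coefficient $1$. ∎

## 6. Proofs of Theorems 1 and 2

Call an element of $\mathrm{Sk}(\Sigma)[[t]]$ a *BPS series* if it is an $\mathfrak m$-adic limit of series $L[\mathrm{Exp}(F/\hbar)]$ with $F\in\mathfrak m(R\otimes\Lambda_L)[[t]]$. Products of BPS series are BPS series: stack the links and add the $F$'s.

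By Theorem 3, every BPS series equals $\Gamma[\mathrm{Exp}(G/\hbar)]$ for an integral $G$. This passes to limits, because the series modulo $\mathfrak m^n$ determines $G$ modulo $\mathfrak m^n$.

If two BPS series agree modulo $\mathfrak m^n$, then so do the corresponding $G$ and $G'$. The degree-$n$ part of their difference is then
$$\Gamma[G_n-G_n']/\hbar\ \in\ \hbar^{-1}\mathcal S(\Sigma)[t]. \tag{6}$$

**Proposition 10.** *Let $Z,Z',Z''$ be BPS series. Totally order the pairs $(\nu,b)$, where $t^\nu\ne1$ is a monomial and $b\in\mathcal B$. There are unique $\Omega_{\nu,b}\in R$, finitely many nonzero for each $\nu$, with*
$$Z=Z'\cdot\prod^{\longrightarrow}_{\nu,b}\Psi_b(\Omega_{\nu,b}t^\nu)\cdot Z''.$$
*In particular, the BPS series form a group.*

*Proof.* Suppose the factors with $|\nu|<n$ have been chosen so that the identity holds modulo $\mathfrak m^n$. Both sides are BPS series. By (6), the degree-$n$ part of the left side minus the right side is
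$$\hbar^{-1}\sum_{|\nu|=n,\ b}\Omega_{\nu,b}\,t^\nu\langle b\rangle$$
for unique $\Omega_{\nu,b}\in R$. Moreover,
$$\Psi_b(\Omega t^\nu)\equiv1+\Omega t^\nu\langle b\rangle/\hbar\pmod{\mathfrak m^{n+1}}.$$
So inserting these factors, in any positions, makes the identity hold modulo $\mathfrak m^{n+1}$, and no other choice of coefficients does.

Taking $Z=Z''=1$ shows that the inverse of $Z'$ is a BPS series. ∎

*Proof of Theorem 1.* Apply Proposition 10 with
$$Z=\Psi_L(cv)\Psi_{L'}(c'w),\qquad Z'=\Psi_{L'}(c'w),\qquad Z''=\Psi_L(cv).$$
If $v=0$ or $w=0$, then $Z=Z'Z''$. By uniqueness, no factor with $mn=0$ occurs. ∎

*Proof of Theorem 2.* Identify the handlebody $H$ with some $\Sigma\times I$ so that $L_-$ lies in the upper half. Apply Proposition 10 with
$$Z=L_+[\mathrm{Exp}(F/\hbar)],\qquad Z'=L_-[\mathrm{Exp}(F/\hbar)],\qquad Z''=1,$$
ordering the factors by degree. They lie in disjoint layers below $L_-$. Write each $\Omega_{\nu,b}$ as a finite sum of terms $\pm a^j\hbar^g$. This splits $\Psi_b(\Omega_{\nu,b}t^\nu)$ into elementary partition functions on parallel copies of $b$. ∎

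**The first correction.** For existence, each step of the recursion may use any expression of (6) in terms of links. So the first correction in Theorem 2 can be read off from the ordinary skein relation.

| The crossing is between | Weights | First correction |
|---|---|---|
| boundaries of two different elementary partition functions | $\hbar^gv,\ \hbar^{g'}w$ | $\Psi_{L_0}(\hbar^{g+g'}vw)$ |
| two boundary components of the same one | $\hbar^gv$ | $\Psi_{L_0}(\hbar^{g+1}v)$ |
| a boundary component and itself | $\hbar^gv$ | $\Psi_{L_0}(\hbar^gv)$ |

**Example: the product can be infinite.** In Theorem 1, take $\Sigma=T$, $L=x$, $L'=y$, and the basis of Proposition 4. Define $\lambda^m(c)$ by
$$\sum_m\lambda^m(c)u^m=\exp\sum_k(-1)^{k-1}\psi_k(c)u^k/k.$$
By (3) and its images under Dehn twists along $x$,
$$\Psi_x(cv)\,\langle y\rangle\,\Psi_x(cv)^{-1}=\sum_{m\ge0}\lambda^m(c)\,v^m\langle mx+y\rangle.$$
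Comparing the terms linear in $w$ gives
$$\Omega_{m,1,\,mx+y}=c'\,\lambda^m(c),$$
and all other $\Omega_{m,1,b}$ vanish.

For a disk, $c=1$, and only $m=1$ survives, as in (1). For genus one, $c=\hbar$, and
$$\sum_m\lambda^m(\hbar)u^m=\frac{(1+qu)(1+q^{-1}u)}{(1+u)^2}.$$
Thus $\lambda^m(\hbar)=(-1)^{m-1}m\hbar$ for all $m\geq1$. A single crossing between a disk and a genus-one curve already requires infinitely many factors in Theorem 1.
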